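# Decaying magnetohydrodynamics at small Reynolds number: exact scaling of structure functions of all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time statistics of the unforced, incompressible, three-dimensional MHD equations for homogeneous random initial fields. The initial vector potentials are small, bounded functions of a Gaussian field; the two viscosities and the velocity–magnetic cross-correlation are arbitrary. For an infrared spectrum $E(k)\sim k^{1+\beta}$, $0<\beta\le3$, we prove that the structure function of order $n$ scales as $t^{-n(2+\beta)/4}$, with a Gaussian scaling form that holds uniformly in the separation. Connected $n$-point functions are $O(t^{-[n+(n-1)\beta]/2})$ up to logarithms. Cross-correlations therefore produce no anomalous exponents. They do change the amplitudes, and we compute this change with a controlled error. For exactly Gaussian data the energy decay law is shown to hold over exponentially long times.

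## I. Introduction

A conducting fluid that is no longer stirred loses its energy at a rate set by its largest eddies. The classical final-period laws, $t^{-5/2}$ for $E(k)\sim k^4$ [2] and $t^{-3/2}$ for $E(k)\sim k^2$ [3], are obtained by discarding the nonlinear terms. Yet these terms create long-range correlations through the pressure and alter the coefficient of $k^4$ [4]. Later work on homogeneous MHD decay rests on scaling arguments, closures and simulations [5]. Rigorous decay rates are known for flows of finite total energy [6,7]. For homogeneous flows there is an existence theory [8], but we know of no proof of a decay law, even without a magnetic field.

Basu [1] studied higher-order statistics by a one-loop calculation for Gaussian data with $E(k)\sim k^4$. He proposed that the structure functions scale as $t^{-z_n}F_n(r/\sqrt t)$ with $z_n=(4n-3)/2$. He also proposed that a suitable cross-correlation makes the even exponents anomalous, lowering $z_4$ from $13/2$ to $6$.

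The closest rigorous results concern scalar equations. Gaussian long-time limits are known for the Burgers equation through the Hopf–Cole transformation [9]. Piernot and Ying [10], building on work of Castillo and Dunlap, recently proved such a limit for the Allen–Cahn equation with short-range data. We share with them the use of the Gaussian Poincaré inequality, and the idea that the early nonlinear evolution renormalises the initial noise. Their key estimate comes from the maximum principle, which MHD lacks. They list equations without it, and long-range data, as open directions.

Here we treat the full MHD equations at small Reynolds number, without truncating any expansion. We prove that the structure functions $S_n$ and the connected functions $\kappa_n$ obey

$$
S_n(r,t)\simeq m_n\,t^{-n(2+\beta)/4}\,\sigma(r/\sqrt t)^n,\qquad 
|\kappa_n|\le C\,t^{-[n+(n-1)\beta]/2}(\log t)^{2n-3},
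\tag{1}
$$

where $m_n$ is the $n$th absolute moment of a unit Gaussian. For $\beta=3$ the structure-function exponents are thus $5n/4$. The numbers $(4n-3)/2$ belong to the connected functions, and no cross-correlation lowers them.

Section II defines the initial conditions and bounds the response functions. Section III proves (1) as Theorems 1 and 2. Section IV deals with cross-correlations, and Section V with singular spectra and exactly Gaussian data. Setting $b=0$ gives the corresponding results for the Navier–Stokes equation.

## II. Decaying MHD from a homogeneous random state

### A. Equations of motion

With $b$ in velocity units, $P$ the transverse projector and $\nu,\mu>0$, the equations on $\mathbb R^3$ are

$$
\partial_tu=\nu\Delta u+P\nabla\!\cdot(b\otimes b-u\otimes u),\qquad 
\partial_tb=\mu\Delta b+\nabla\times(u\times b).
\tag{2}
$$

Call a pair $(\Pi,\mathcal E)$, consisting of a matrix and a vector, a *flux*. Put $U=(u,b)$, and let $Q$ be the symmetric bilinear map with $Q(U,U)=(b\otimes b-u\otimes u,\ u\times b)$. Define the kernel $K_t$ by

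$$K_t*(\Pi,\mathcal E)=(e^{\nu t\Delta}P\nabla\!\cdot\Pi,\ e^{\mu t\Delta}\nabla\times\mathcal E).$$

We take $u_0=\nabla\times a$ and $b_0=\nabla\times a'$, and identify $A=(a,a')$ with the flux $(\epsilon_{ijl}a_l,\,a')$. Then (2) becomes

$$
U(t)=K_t*A+B(U,U)(t),\qquad B(U,V)(t)=\int_0^tK_{t-s}*Q(U,V)(s)\,ds .
\tag{3}
$$

The kernel is odd in $x$ and $K_t(x)=t^{-2}K_1(x/\sqrt t)$. It obeys the Oseen bounds

$$
|K_t|+t|\partial_tK_t|+t^{m/2}|\nabla^mK_t|\le C\gamma_t,\qquad 
\gamma_t(x)=(\sqrt t+|x|)^{-4},\qquad \int\gamma_t=\tfrac{4\pi}3t^{-1/2}.
\tag{4}
$$

We shall often use an inequality of a type familiar from heat-kernel perturbation theory [13]:

$$
\gamma_t*\gamma_s\le C\,(t^{-1/2}+s^{-1/2})\,\gamma_{t+s}.
\tag{5}
$$

To prove it, note that $\sqrt{t+s}+|x|\le(\sqrt t+|x-y|)+(\sqrt s+|y|)$. The smaller of $\gamma_t(x-y)$ and $\gamma_s(y)$ is therefore at most $16\gamma_{t+s}(x)$. Bound the larger by their sum and integrate over $y$.

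Fix a real Schwartz function $\rho$, and let $A=\rho*f$ with $|f|\le\delta$. On potentials $K_t$ acts as a derivative of the heat kernel, so there $|K_t*\rho|\le C\gamma_{1+t}$. Let

$$
\|U\|_X=\sup_t\sqrt t\,\|U(t)\|_{L^\infty}+\sup_{x,R}\Big(R^{-3}\!\int_0^{R^2}\!\!\!\int_{B_R(x)}|U|^2\Big)^{1/2}.
$$

Koch and Tataru [11] proved that $\|K_t*A\|_X\le C\|A\|_{L^\infty}$ and $\|B(U,V)\|_X\le C\|U\|_X\|V\|_X$. Their estimates apply to each of the two equations, because a curl is $P\nabla\cdot$ of an antisymmetric matrix. From (4) we also have $\|B(U,V)\|_{L^\infty}\le C\|U\|_X\|V\|_{L^\infty}$.

For small $\delta$, contraction in $X\cap L^\infty$ now gives a global solution that depends smoothly on $f\in L^\infty$. It satisfies

$$
|U(x,t)|\le C\delta(1+t)^{-1/2},\qquad |\nabla^mU(x,t)|\le Ct^{-(m+1)/2}.
\tag{6}
$$

The second bound follows from the first and the smoothing estimate $\tau^{m/2}\|\nabla^mU(s+\tau)\|_{L^\infty}\le C\|U(s)\|_{L^\infty}$, valid when $\tau\|U(s)\|_{L^\infty}^2$ is small. This is Proposition 4.1 of [12], whose proof uses only the kernel bounds.

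### B. The class of initial conditions

Let $g$ be a centred homogeneous Gaussian field with values in $\mathbb R^M$ and covariance

$$c(x)=\langle g(x)g(0)^T\rangle=\int e^{ik\cdot x}\,\hat c(k)\,\frac{d^3k}{(2\pi)^3}.$$

For some $0<\beta\le3$ we assume

$$
|c(x)|\le C(1+|x|)^{-\beta},\qquad |\hat c(k)|\le C|k|^{\beta-3},\qquad 
L^{\beta-3}\hat c(k/L)\xrightarrow[L\to\infty]{}\hat c_0(k)\ \text{ a.e.}
\tag{7}
$$

The initial potentials are

$$
A=\rho*F(g),\qquad |F|\le\delta,\qquad |F^{(m)}|\le C_m\lambda\quad(m\ge1),
\tag{8}
$$

where $F:\mathbb R^M\to\mathbb R^6$ is smooth and $0<\lambda\le1$. A potential has the dimensions of a viscosity, so $\delta$ measures the initial Reynolds number. We fix $\delta\le 1$ small, depending only on $\nu,\mu,\rho,\beta$. No isotropy or reflection symmetry is assumed.

The basic example is *truncated Gaussian data*:

$$
M=6,\qquad F(v)=\lambda v\,\chi(\lambda|v|/\delta),\qquad \lambda\le\delta .
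\tag{9}
$$

Here $\chi$ is smooth, $0\le\chi\le1$, $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. The truncation acts on a volume fraction that is exponentially small in $\lambda^{-2}$.

We write $\|\Phi\|_q=\langle|\Phi|^q\rangle^{1/q}$, and set

$$
\zeta=\frac{2+\beta}4,\qquad p=\frac6{6-\beta},\qquad\eta=\frac\beta{16},\qquad\text{so that}\quad\|\gamma_t\|_{L^p}=Ct^{-\zeta}.
$$

Estimates involving $\|\cdot\|_q$ hold for every $2\le q<\infty$. Constants may depend on $q$, on the orders of derivatives and correlations, and on $\nu,\mu,\rho,c,C_m$. They do not depend on $\lambda$, position or time.

### C. Response functions

The response $G(x,t;y,s)$ to a flux applied at $(y,s)$, $s\ge0$, solves

$$
G(\cdot,t;y,s)=K_{t-s}(\cdot-y)+2\int_s^tK_{t-\tau}*Q\big(U(\tau),G(\cdot,\tau;y,s)\big)\,d\tau .
\tag{10}
$$

The response $G_0(x,t;z)$ to a change of $f(z)$ solves the same equation with first term $(K_t*\rho)(\cdot-z)$ and lower limit $0$.

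**Lemma 1.** *For every $f$ with $|f|\le\delta$,*

$$
|G|\le C(1+t)^\eta\gamma_{t-s}(x-y),\qquad |G_0|\le C(1+t)^\eta\gamma_{1+t}(x-z).
$$

*Proof.* Treat $G_0$ as the case $s=-1$, and put $s_+=\max(s,0)$. Use the supremum norm relative to the weight $(1+t)^\eta\gamma_{t-s}(x-y)$. By (5) and (6), the integral operator in (10) has norm at most

$$
C\delta\,\sup_t\,(1+t)^{-\eta}\int_{s_+}^t(1+\tau)^{\eta-1/2}\big[(t-\tau)^{-1/2}+(\tau-s)^{-1/2}\big]d\tau\le C\delta\,(\pi+\eta^{-1}).
$$

For the second term we used $1+\tau\ge\tau-s$. The norm is below $1/2$ for small $\delta$, so the Neumann series converges. ∎

For bounded functions $h_1,\dots,h_m$ and $I=\{1,\dots,m\}$, let $V_I=\partial^mU[h_1,\dots,h_m]$ be the derivative of $U$ with respect to $g$ in these directions. Differentiating (3) and solving the resulting linear equation gives

$$
\begin{aligned}
V_I(x,t)={}&\int G_0(x,t;z)\,F^{(m)}(g(z))[h_1(z),\dots,h_m(z)]\,dz\\
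&+\sum_{\emptyset\ne I'\subsetneq I}\int_0^t\!\!\int G(x,t;y,s)\,Q(V_{I'},V_{I\setminus I'})(y,s)\,dy\,ds .
\end{aligned}
\tag{11}
$$

In particular, the first derivative has the density $\partial_zU(x,t)=G_0(x,t;z)F'(g(z))$. Induction on $m$, using Lemma 1 and (5), gives the following property.

**(M)** The derivative $\partial^mU(x,t)$ is a measure on $(\mathbb R^3)^m$. For $t\le T$ and all $g$, each one-point marginal of its total variation is at most $C_T\gamma_1(x-z)\,dz$.

Cameron–Martin shifts of $g$ are bounded functions. A measure of bounded mass, contracted with the bounded covariance $c$, has bounded Hilbert–Schmidt norm. Hence $U(x,t)$ belongs to all the Malliavin–Sobolev spaces [15].

The Gaussian Poincaré inequality [15] states that

$$\|\Phi-\langle\Phi\rangle\|_q\le C\Big\|\Big(\iint\partial_z\Phi\;c(z-z')\,\partial_{z'}\Phi^T\,dz\,dz'\Big)^{1/2}\Big\|_q .$$

By (7) and the Hardy–Littlewood–Sobolev inequality (Plancherel's identity if $\beta=3$), the square root is at most $C\|\partial\Phi\|_{L^p}$. Since $p\le2\le q$, Minkowski's inequality yields

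$$
\|\partial_z\Phi\|_q\le\psi(z)\quad\Longrightarrow\quad\|\Phi-\langle\Phi\rangle\|_q\le C\|\psi\|_{L^p}.
\tag{12}
$$

We can now remove the factor $(1+t)^\eta$ on average. Averaged Green-function bounds play a similar role in stochastic homogenisation [14].

**Lemma 2.** *For the data (8),*

$$
\|G\|_q\le C\gamma_{t-s}(x-y),\qquad\|G_0\|_q\le C\gamma_{1+t}(x-z),\qquad\|U(x,t)\|_q\le C\lambda(1+t)^{-\zeta}.
$$

*Proof.* Homogeneity and $\int K_t=0$ give $\langle U\rangle=0$. Lemma 1 and (12) therefore imply $\|U\|_q\le C(1+t)^{\eta-\zeta}$. Insert this bound and Lemma 1 on the right of (10). Since $2\eta-\zeta=-\frac12-\frac\beta8$, we obtain

$$
\|G\|_q\le C\gamma_{t-s}(x-y)\Big(1+\int_{s_+}^t(1+\tau)^{-1/2-\beta/8}\big[(t-\tau)^{-1/2}+(\tau-s)^{-1/2}\big]d\tau\Big).
$$

The integral is bounded uniformly in $s$ and $t$. The case $s=-1$ gives the bound on $G_0$, and a second use of (12) gives the bound on $U$. ∎

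For truncated Gaussian data, let $U^{(1)}=K_t*\rho*g$ be the linear Gaussian solution. We have

$$\partial_z(U-\lambda U^{(1)})=(K_t*\rho)(x-z)\,[F'(g(z))-\lambda]+2B(U,\partial_zU),$$

and $\|F'(g)-\lambda\|_q\le C\lambda^2$. Lemma 2, (5) and (12) then give

$$
\|\partial_z(U-\lambda U^{(1)})\|_q\le C\lambda^2\gamma_{1+t}(x-z),\qquad
\|U-\lambda U^{(1)}\|_q\le C\lambda^2(1+t)^{-\zeta}.
\tag{13}
$$

## III. Correlation and structure functions beyond perturbation theory: temporal scaling

### A. The effective initial condition and two-point functions

Write $Q(s)=Q(U,U)(s)$. As in the finite-energy theory [7], we add the accumulated flux to the initial one:

$$
A_T=A+\int_0^TQ(s)\,ds,\qquad \mathcal A=A_\infty .
$$

Lemma 2 gives

$$
\|Q(y,s)\|_q\le C\lambda^2(1+s)^{-2\zeta},\qquad
\|\partial_zQ(y,s)\|_q\le C\lambda^2(1+s)^{-\zeta}\gamma_{1+s}(y-z).
\tag{14}
$$

Thus $\mathcal A$ exists in every $L^q$, and

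$$
\int\|\partial_z\mathcal A(x)\|_q\,dz\le C\lambda,\qquad
\int\|\partial_z(\mathcal A-A_T)(x)\|_q\,dz\le C\lambda^2(1+T)^{-\beta/4}.
\tag{15}
$$

For $t\ge1$, decompose

$$
U(t)-K_t*\mathcal A=\int_0^{t/2}(K_{t-s}-K_t)*Q(s)\,ds+\int_{t/2}^tK_{t-s}*Q(s)\,ds-K_t*(\mathcal A-A_{t/2}).
$$

Each term has zero mean. In the first, $|K_{t-s}-K_t|\le C(s/t)\gamma_t$. By (12), (14) and Young's inequality, the three terms are bounded by $C\lambda^2$ times

$$
t^{-\zeta}\!\int_0^{t/2}\frac st(1+s)^{-1-\beta/4}ds,\qquad
t^{-2\zeta}\!\int_{t/2}^t(t-s)^{-1/2}ds,\qquad t^{-\zeta-\beta/4},
$$

respectively. Therefore

$$
\|U(x,t)-K_t*\mathcal A(x)\|_q\le C\lambda^2\,t^{-\zeta-\beta/4}.
\tag{16}
$$

At long times the flow is a linear flow started from $\mathcal A$. It remains to find the infrared spectrum of $\mathcal A$.

**Lemma 3.** *Let $J=\int\langle\partial_z\mathcal A(0)\rangle\,dz$. There is a constant real matrix $N\ge0$, which vanishes if $\beta<3$, with the following property. Put*

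$$\Sigma(k)=J\hat c_0(k)J^T+N .$$

*Let $\phi\in L^1\cap L^\infty$ and $\phi_L=L^{-3}\phi(\cdot/L)$. As $L\to\infty$, the covariance of the field $x\mapsto L^{\beta/2}\phi_L*(\mathcal A-\langle\mathcal A\rangle)(Lx)$ converges, uniformly in the separation, to the covariance with spectrum $\hat\phi\,\Sigma\,\hat\phi^*$.*

*Proof.* First take $A_T$, with $T$ fixed, in place of $\mathcal A$. Write $A_T-\langle A_T\rangle=j*g+Y_T$, where $j(x-z)=\langle\partial_zA_T(x)\rangle$ is integrable. The two terms are uncorrelated, by Gaussian integration by parts.

The first term has spectrum $\hat j\hat c\hat j^*$. By (7) and dominated convergence, its rescaled spectrum converges in $L^1$ to $\hat\phi J_T\hat c_0J_T^T\hat\phi^*$, where $J_T=\int j$.

For the second term, evaluate $Y_T(x)$ and $Y_T(0)$ on two copies of $g$ with mutual covariance $wc$. Let $\Gamma(w)$ be the mean of their product. Each $w$-derivative differentiates both factors once and contracts them with $c$. Since $\langle Y_T\rangle$ and $\langle\partial Y_T\rangle$ vanish, $\Gamma(0)=\Gamma'(0)=0$. In $\Gamma''$ we use

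$$2|c(z_1-z_1')|\,|c(z_2-z_2')|\le|c(z_1-z_1')|^2+|c(z_2-z_2')|^2,$$

together with property (M), which $A_T$ inherits from $U$. Taylor's formula gives

$$|\langle Y_T(x)Y_T(0)^T\rangle|\le C_T\,(\gamma_1*|c|^2*\gamma_1)(x).$$

If $\beta=3$, this is integrable. Then $Y_T$ has a bounded continuous spectrum and contributes its value $N_T$ at $k=0$. If $\beta<3$, the bound is $O(|x|^{-\beta'})$ for any $\beta<\beta'<\min(2\beta,3)$. The rescaled variance is then $O(L^{\beta-\beta'})$, and $N_T=0$.

Finally, $L^{\beta/2}\|\phi_L\|_{L^p}=\|\phi\|_{L^p}$. By (12) and (15), replacing $\mathcal A$ by $A_T$ changes the rescaled field by $O(T^{-\beta/4})$ in $\|\cdot\|_2$, uniformly in $L$. The same bound holds for $Y_{T'}-Y_T$ with $T'>T$, since this is an orthogonal projection of $A_{T'}-A_T$. Hence $N_T$ converges. As $J_T\to J$, letting $T\to\infty$ proves the lemma. ∎

Define $Z_t(x)=t^\zeta U(\sqrt t\,x,t)$. Let $Z$ be the centred homogeneous Gaussian field with spectrum

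$$
\hat K_1(k)\,\Sigma(k)\,\hat K_1(k)^* .
\tag{17}
$$

Take $\phi=K_1$ and $L=\sqrt t$ in Lemma 3, and use (16). It follows that the covariance of $Z_t$ converges uniformly to that of $Z$.

### B. Connected multipoint functions

We bound cumulants through higher derivatives, as in [17] for particle systems. Put $\ell=\log(2+t)$.

**Lemma 4.** *Let $h_1,\dots,h_m$ be bounded random fields, possibly correlated with $g$. Suppose that for all $q$, $\|h_i(z)\|_q\le C_qH_i$ for $i<m$, and $\|h_m(z)\|_q\le C_q\psi(z)$. Then*

$$\|\partial^mU(x,t)[h_1,\dots,h_m]\|_q\le C\,\ell^{\,m-1}H_1\cdots H_{m-1}\,(\gamma_{1+t}*\psi)(x).$$

*Proof.* We use induction on $m$ in (11). Hölder's inequality and Lemma 2 bound the first term.

In each remaining term, apply the inductive bound to both factors of $Q$. For the factor that does not contain $h_m$, take $\psi$ constant; this supplies $\int\gamma_{1+s}=C(1+s)^{-1/2}$. The two factors together carry at most $\ell^{\,m-2}$. By (5),

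$$
\int_0^t\frac{\gamma_{t-s}*\gamma_{1+s}}{\sqrt{1+s}}\,ds\le C\gamma_{1+t}\int_0^t\frac{(t-s)^{-1/2}+(1+s)^{-1/2}}{\sqrt{1+s}}\,ds\le C\ell\,\gamma_{1+t}.
$$

Convolving with $\psi$ completes the induction. ∎

The Brydges–Kennedy–Abdesselam–Rivasseau formula [16] expresses the joint cumulant of functionals $\Phi_1,\dots,\Phi_n$ of $g$ as

$$
\kappa(\Phi_1,\dots,\Phi_n)=\sum_{\mathcal T}\int_{[0,1]^{\mathcal T}}dw\,
\Big\langle\prod_{\{i,j\}\in\mathcal T}\Big(\iint\frac{\delta}{\delta g_i(z)}\,c(z-z')\,\frac{\delta}{\delta g_j(z')}\Big)\prod_{i=1}^n\Phi_i(g_i)\Big\rangle .
\tag{18}
$$

The sum is over trees on $\{1,\dots,n\}$. The fields $g_i$ are jointly Gaussian, and each has the law of $g$. The mutual covariance of $g_i$ and $g_j$ is $c$ times the smallest $w$ on the path from $i$ to $j$. The identity extends from polynomials to our functionals because both sides are continuous in the Malliavin–Sobolev norms.

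Let $\Phi_i$ be any component of $U(x_i,t)$, and root the tree at vertex 1. Starting from the leaves, associate with each non-root vertex $j$ of degree $d$ the random field

$$h_j(z)=\partial^d\Phi_j(g_j)\,[h_{j_1},\dots,h_{j_{d-1}},\,c(\cdot-z)],$$

where $j_1,\dots,j_{d-1}$ are its children. These fields are bounded, by (M). The quantity averaged in (18) is the derivative of $\Phi_1$ evaluated on the fields of its children.

By (7), $\sup(\gamma_{1+t}*|c|)\le C\ell\,(1+t)^{-(1+\beta)/2}$. Lemma 4 therefore gives a factor $\ell^{\,d}(1+t)^{-(1+\beta)/2}$ for each non-root vertex of degree $d$. It gives $\ell^{\,d-1}(1+t)^{-1/2}$ for the root. The degrees add up to $2n-2$, so we have proved the following.

**Theorem 1.** *For the data (7)–(8), every equal-time connected function of $n\ge2$ components of $u$ and $b$ satisfies, uniformly in the $n$ points,*

$$
|\kappa_n|\le C(1+t)^{-z_n}\,[\log(2+t)]^{2n-3},\qquad z_n=\frac{n+(n-1)\beta}2 .
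$$

For $\beta=3$ the exponent $z_n=(4n-3)/2$ cannot be increased. To see this, take $\nu=\mu$ and $a=a'$, so that $Q=0$. Let $g$ be scalar with $c$ compactly supported, let $\int\rho=1$, and put $a=(0,0,\rho*F_0(g))$. If $H$ is the heat kernel at time $\nu$, then

$$
t^{z_n}\kappa\big(u_1(\sqrt t\,x_1,t),\dots,u_1(\sqrt t\,x_n,t)\big)\to\varkappa_n\int\prod_i\partial_2H(x_i-y)\,dy .
$$

Here $\varkappa_n$ is the space-integrated $n$th cumulant of $F_0(g)$. The integral has a nonzero Fourier transform, so it does not vanish identically. For $F_0(v)=v^2$ one has $\varkappa_n=2^{n-1}(n-1)!\int\hat c^{\,n}\,d^3k/(2\pi)^3>0$. Positivity persists when $v^2$ is truncated at a high level and multiplied by a small constant.

### C. Structure functions

For a unit vector $\theta\in\mathbb R^6$ and real $n\ge1$, define

$$
S_n(r,t)=\big\langle|\theta\cdot[U(r,t)-U(0,t)]|^n\big\rangle,\qquad
\sigma(\xi)=\|\theta\cdot[Z(\xi)-Z(0)]\|_2 .
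$$

**Theorem 2.** *For the data (7)–(8), $Z_t$ converges in law in $C^1_{\rm loc}$ to the Gaussian field $Z$ of (17). For every $n\ge1$, as $t\to\infty$,*

$$
S_n(r,t)=t^{-n(2+\beta)/4}\Big[m_n\,\sigma(r/\sqrt t)^n+o(1)\,\min(1,|r|/\sqrt t)^n\Big],\qquad
m_n=\frac{2^{n/2}\,\Gamma(\frac{n+1}2)}{\sqrt\pi},
\tag{19}
$$

*uniformly in $r$. If $\theta\cdot Z\not\equiv0$, then $S_n/S_2^{n/2}\to m_n$ uniformly in $r\neq0$.*

*Proof.* We have $n\zeta-z_n=-\beta(n-2)/4$. By Theorem 1, all cumulants of $Z_t$ of order at least three tend to zero, uniformly in the points. The covariance converges uniformly, and all moments are bounded by Lemma 2. The method of moments gives convergence of the finite-dimensional distributions.

Apply the same argument along any sequence $(\xi_j,t_j)$ with $t_j\to\infty$, passing to a subsequence on which $\sigma(\xi_j)$ converges. This gives (19) with the weaker error $o(1)$, uniformly in $r$.

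To treat small separations, put $R=U-K_t*\mathcal A$. By (16), $\|R\|_q\le Ct^{-(1+\beta)/2}$. By (4) and (6), $\|\nabla^4R\|_q\le Ct^{-5/2}$. The Landau–Kolmogorov inequality for the $L^q$-valued function $x\mapsto R(x,t)$ yields

$$\|\nabla^2R\|_q\le C\|R\|_q^{1/2}\|\nabla^4R\|_q^{1/2}\le Ct^{-\zeta-1}.$$

The same bound holds for $\nabla^2K_t*\mathcal A$, by (12) and (15). Hence $\|\nabla^2Z_t\|_q\le C$ for $t\ge1$, and Sobolev embedding gives tightness in $C^1_{\rm loc}$.

For $0<|\xi|\le h$, the Hessian bound also gives

$$
\Big\|\frac{Z_t(\xi)-Z_t(0)}{|\xi|}-\frac{Z_t(h\xi/|\xi|)-Z_t(0)}h\Big\|_q\le Ch ,
$$

and likewise for $Z$. Letting first $t\to\infty$ and then $h\to0$ proves (19).

The field $\theta\cdot Z$ has a spectral density. If that density is not zero, then $\sigma(\xi)$ is bounded below by a positive multiple of $\min(1,|\xi|)$. This gives the last assertion. ∎

The limit is nontrivial in the expected cases. For truncated Gaussian data, (13) gives $\sigma=\lambda\sigma^{(1)}+O(\lambda^2)$, where $\sigma^{(1)}$ is computed from $\Sigma=\hat\rho(0)^2\hat c_0$. Whenever the linear amplitude is nonzero, the true amplitude is therefore nonzero for small $\lambda$.

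## IV. Effects of initial cross-correlations

### A. Admissible cross-correlations

Consider rotation-invariant initial spectra

$$
\langle uu\rangle:\ D_u(k)P_{ij},\qquad\langle bb\rangle:\ D_b(k)P_{ij},\qquad
\langle ub\rangle:\ C_{ij}=D_c(k)P_{ij}+iD_h(k)\,\epsilon_{ijl}k_l/|k| .
\tag{20}
$$

In the two helical polarisations the cross-spectrum equals $D_c\pm D_h$. Hence (20) is a covariance if and only if $D_u,D_b\ge0$ and

$$
(|D_c|+|D_h|)^2\le D_uD_b .
\tag{21}
$$

Reference [1] takes $D_u,D_b\propto k^2$, $D_c=0$ and $D_h\propto|k|^{1+\alpha}$, and finds an anomaly at $\alpha=0$. But (21) requires $\alpha\ge1$ as $k\to0$. No random field has the covariance that produces this anomaly.

For $\alpha\ge1$, let $\hat c$ be $k^{-2}$ times (20), with a smooth ultraviolet cutoff on whose support (21) holds. Its entries are cut-off homogeneous functions of nonnegative degree, so (7) holds with $\beta=3$. Theorem 1 then gives $z_4=13/2$ whatever the cross-correlation.

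The value $\alpha=0$ becomes admissible if $D_u$ and $D_b$ tend to positive constants. In that case (7) holds with $\beta=1$, and Theorem 2 again gives exponents linear in $n$.

We also note that neither $13/2$ nor $6$ can be the exponent of $S_4$ when that of $S_2$ is $5/2$, because $S_4\ge S_2^2$. The correct value is $5$.

### B. Decay amplitudes

Suppose that $\beta=3$, that $c$ is integrable, and that the initial law is rotation invariant. Then $\Sigma$ is a real constant matrix. Apart from the diffusive factors, each block of (17) is transverse, isotropic, even in $k$ and homogeneous of degree two. The blocks are therefore

$$
I_u\,k^2P_{ij}e^{-2\nu k^2},\qquad I_b\,k^2P_{ij}e^{-2\mu k^2},\qquad I_c\,k^2P_{ij}e^{-(\nu+\mu)k^2},
$$

with finite constants $I_u,I_b,I_c$. Assume $I_u,I_b>0$. Performing the Gaussian integrals in Theorem 2 gives the longitudinal velocity structure functions and the limiting alignment:

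$$
S_n(r,t)\simeq m_n\left[\frac{I_u\,(1-e^{-r^2/8\nu t})}{\nu t\,(8\pi\nu t)^{3/2}}\right]^{n/2},\qquad
\frac{\langle u\cdot b\rangle}{\sqrt{\langle|u|^2\rangle\langle|b|^2\rangle}}\to\frac{I_c}{\sqrt{I_uI_b}}\Big(\frac{2\sqrt{\nu\mu}}{\nu+\mu}\Big)^{5/2}.
\tag{22}
$$

In the first formula the ratio of the two sides tends to one uniformly in $r>0$. The magnetic version has $I_b,\mu$ in place of $I_u,\nu$. For $n=2$ this is the profile of Batchelor and Townsend [2], here derived from the nonlinear equations.

To isolate the amplitudes generated by the nonlinearity, take truncated Gaussian data with $\rho$ radial and $\int\rho=0$. The initial energy spectrum is then $o(k^4)$. Let $U^{(1)}$ have the initial spectra (20).

**Proposition 3.** *For these data,*

$$
\begin{aligned}
I_u&=\lambda^4\!\int\!\frac{d^3k}{(2\pi)^3k^4}\left[\frac7{60}\Big(\frac{D_u^2}{\nu^2}+\frac{D_b^2}{\mu^2}-\frac{2D_c^2}{\nu\mu}\Big)+\frac{D_h^2}{6\nu\mu}\right]+O(\lambda^5),\\
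I_b&=\frac{2\lambda^4}{3(\nu+\mu)^2}\int\!\frac{d^3k}{(2\pi)^3k^4}\,\big(D_uD_b-D_c^2-D_h^2\big)+O(\lambda^5).
\end{aligned}
$$

*Proof.* Since $\hat\rho(0)=0$, the field $A$ does not contribute to $\Sigma$. Put $\mathcal Q=\int_0^\infty Q(U^{(1)},U^{(1)})\,ds$. Lemma 2 and (13) give

$$\int\|\partial_z(\mathcal A-A-\lambda^2\mathcal Q)\|_2\,dz\le C\lambda^3 .$$

By (12), $\Sigma$ is therefore $\lambda^4$ times the spectrum of $\mathcal Q$ at zero wavevector, up to $O(\lambda^5)$. That spectrum is given by Wick's rule. It is continuous at zero wavevector by dominated convergence, because the functions $D$ are at most $Ck^2|\hat\rho|^2$.

Take the external wavevector along the third axis. Then $I_u$ is the zero-wavevector spectrum of $\Pi_{13}$. The time integrals give $(2\nu k^2)^{-2}$, $(2\mu k^2)^{-2}$ and $-2(4\nu\mu k^4)^{-1}$ for the $uu$, $bb$ and mixed terms. The angular average of $P_{11}P_{33}+P_{13}^2$ is $7/15$. That of $C_{11}\overline{C_{33}}+C_{13}\overline{C_{31}}$ is $\frac7{15}D_c^2-\frac13D_h^2$. Adding the three terms gives $I_u$.

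Similarly, $I_b$ is one third of the trace of the zero-wavevector spectrum of $\mathcal E$. The time integrals give $[(\nu+\mu)k^2]^{-2}$, and

$$\epsilon_{aij}\epsilon_{alm}\,(D_uD_bP_{il}P_{jm}+C_{im}C_{lj})=2(D_uD_b-D_c^2-D_h^2).\qquad∎$$

For $b=0$ the leading term agrees with the backscatter of quasi-normal theory [4]. By (21), both integrands are nonnegative. When an integrand is not identically zero and $\lambda$ is small, the corresponding energy decays exactly as $t^{-5/2}$, however steep the initial spectrum.

At this order, cross helicity $D_c$ lowers both amplitudes. The antisymmetric correlation $D_h$ considered in [1] raises the kinetic amplitude and lowers the magnetic one.

## V. Singular spectra and exactly Gaussian initial conditions

### A. Singular spectra

Initial mode variances proportional to $|k|^{-s}$ correspond to $\beta=1-s$. Theorem 2 covers the whole range $-2\le s<1$ and gives $S_n\propto t^{-n(3-s)/4}$. In particular, $s=0$ gives Saffman's energy law $t^{-3/2}$. The Reynolds number $\sqrt t\,\|U\|_2$ decays as $t^{-(1-s)/4}$, so $s=1$ is the natural end of this regime.

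### B. Removing the truncation

An untruncated Gaussian field contains rare regions of arbitrarily large Reynolds number, where smoothness of the solution is not guaranteed. We therefore use weak solutions and take the infinite-volume limit.

Let $M=6$. Let $\tilde U^R$ be any Leray–Hopf solution [18] whose initial potentials are $\lambda\rho*(1_{B_R}g)$. Write $[V]_R$ for the root mean square of $V$ over the ball $B_R$.

**Theorem 4.** *Assume (7). There is $c_1>0$ such that, for $\lambda\le\delta$ and each $t\le\exp(c_1/\lambda^2)$, almost surely*

$$\limsup_{R\to\infty}\,[\tilde U^R(t)-\lambda U^{(1)}(t)]_R\le C\lambda^2(1+t)^{-\zeta}.$$

*Proof.* Take $F$ from (9). Let $U$ and $U^R$ be the solutions of (3) with $f=F(g)$ and $f=1_{B_R}F(g)$. Integrating Lemma 1 along the segment between two data $f,f'$ shows that their solutions differ by at most $C(1+t)^\eta\gamma_1*|f-f'|$. Hence $U^R$ has finite energy, and $[U^R(t)-U(t)]_R\to0$.

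We use the weak–strong stability estimate [18] for $W=\tilde U^R-U^R$:

$$\|W(t)\|_{L^2}^2\le\|W(0)\|_{L^2}^2\,\exp\Big(C\int_0^t\|U^R(s)\|_{L^\infty}^2ds\Big).$$

By (6), the right side is at most $C(1+t)^C\int_{B_R}|\lambda g-F(g)|^2$.

The field $g$ is ergodic because $c(x)\to0$. A Gaussian tail estimate gives $\langle|\lambda g-F(g)|^2\rangle\le Ce^{-2c_2/\lambda^2}$ for some $c_2>0$. By the ergodic theorem, the upper limit in the statement is at most

$$C(1+t)^Ce^{-c_2/\lambda^2}+\|U-\lambda U^{(1)}\|_2 .$$

The second term is bounded by (13). For small $c_1$, the first is also at most $C\lambda^2(1+t)^{-\zeta}$ in the stated range of times. ∎

Suppose the linear amplitude is nonzero. Then every such weak solution has energy density of order $\lambda^2t^{-(2+\beta)/2}$ for $1\ll t\le e^{c_1/\lambda^2}$. Over that range it differs from a Gaussian field by a relative root-mean-square error $O(\lambda)$.

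## VI. Concluding remarks

We have obtained the long-time exponents and scaling functions of all structure functions for the three-dimensional MHD equations with the initial conditions (7)–(8). The rescaled flow becomes Gaussian at every separation. To leading order, the whole nonlinear history enters through the matrix $\Sigma$. The one-loop exponents of [1] hold to all orders, up to logarithms, as optimal bounds on the connected functions. The anomaly proposed there does not occur in this class.

Three limitations remain. The initial Reynolds number must be small, so our results do not describe fully developed turbulence or the shell-model exponent $1.2$ reported in [1]. For untruncated Gaussian data we control only mean-square quantities, and only for exponentially long times. Finally, we have not determined whether the logarithms in Theorem 1 are necessary.
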